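\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbf R}
\def\M{\mathbf M}
\def\C{\mathcal C}
\def\e{\epsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Extremals on arbitrary manifolds]{Extremals of the Log Sobolev inequality and the $W$ entropy on arbitrary noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider any connected noncompact Riemannian manifold, complete or not, whose best Log Sobolev constant is finite. We prove that all minimizing sequences are precompact in $L^2$ if and only if this constant is smaller than its value at infinity. No assumption on curvature, volume or injectivity radius is made. We also obtain the following. 1. The limit is an extremal of finite energy if the scalar curvature is bounded from below, and this can fail otherwise. 2. Extremals have Gaussian decay with the sharp Euclidean exponent. 3. Every noncompact manifold of dimension at least two has a metric of bounded geometry for which Perelman's $W$ entropy has no extremal at any scale.
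\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to remove the geometric hypotheses from the existence theorem for extremals of the Log Sobolev functional on noncompact manifolds, and to show that nonexistence occurs on every such manifold. The functional comes from the inequality of Gross \cite{G1}. Up to scaling and a constant it is the $W$ entropy of Perelman, who pointed to the need for minimizers on complete manifolds in \cite[Remark 3.2]{P}. On compact manifolds extremals exist by the work of Rothaus \cite{Ro}. On gradient shrinking solitons they are given by the potential function, as shown by Carrillo and Ni \cite{CN}.

The first general result in the noncompact case is due to Q. S. Zhang \cite{Z}. On a complete manifold with bounded geometry he proved that an extremal exists if the best constant $\lambda$ is smaller than the best constant at infinity $\lambda_\infty$, and that it is bounded by $Ae^{-ad^2}$ for some $a>0$. He also constructed a three dimensional manifold, of infinite topological type, on which there is no extremal at one given scale. Rimoldi and Veronelli \cite{RV} obtained existence under a lower Ricci bound and a positive lower bound on the injectivity radius. They obtained the decay, again with an unspecified exponent, when the Ricci curvature is also bounded from above. Related results are those of Ma \cite{Ma} on ground states of the $W$ functional and of Dai and Wang \cite{DW} on conical singularities. The proofs in \cite{Z} and \cite{RV} depend on a Sobolev inequality that is uniform over the manifold. We will use only the Log Sobolev inequality that is being optimized.

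We now fix the setting.

{\bf Basic assumptions.} $\M$ is a smooth, connected, noncompact manifold without boundary, of dimension $n\ge2$, with a smooth metric $g$. Completeness is assumed only where stated. We say that $g$ has {\it bounded geometry} if it is complete, its injectivity radius is positive, and the curvature tensor and each of its covariant derivatives are bounded.

We write $R$ for the scalar curvature, $dg$ for the volume element, $\Vert\cdot\Vert$ for the $L^2$ norm, and $d$ or $d(x)$ for the distance to a fixed point $0\in\M$. The space $W^{1,2}_c$ consists of the compactly supported functions in $W^{1,2}$. The space $W^{1,2}_0(\M)$ is its closure, which equals $W^{1,2}(\M)$ when $\M$ is complete. The letters $c,C$ denote positive constants. The Log Sobolev functional is
\be\label{L}
L(v)=L(v,g)=\int_\M\big(4|\nabla v|^2+Rv^2-v^2\ln v^2\big)\,dg .
\ee

\begin{definition}
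For an open set $D\subset\M$ let
\[
\lambda(D)=\inf\{L(u)\ |\ u\in C_0^\infty(D),\ \Vert u\Vert=1\}.
\]
Put $\lambda=\lambda(\M)$ and $\lambda_\infty=\sup\{\lambda(\M-K)\ |\ K\text{ compact}\}$. Thus $\lambda\le\lambda_\infty\le+\infty$.
\end{definition}

By the local Sobolev embedding, $C_0^\infty(D)$ may be replaced here by $W^{1,2}_c(D)$.

\begin{definition}
Let $\lambda>-\infty$. A minimizing sequence is a sequence of nonnegative functions $u_k\in W^{1,2}_c(\M)$ with $\Vert u_k\Vert=1$ and $L(u_k)\to\lambda$. A generalized extremal is an $L^2(\M)$ limit of a minimizing sequence. An extremal is a function $v\in W^{1,2}_0(\M)$ with $\Vert v\Vert=1$ for which the integral (\ref{L}) converges and equals $\lambda$.
\end{definition}

On a complete manifold the last notion is the one in \cite{Z} and \cite{RV}, and the absolute value of an extremal is a generalized extremal (Lemma \ref{leclass}). Our main result is as follows. Its form for the $W$ entropy is Theorem \ref{thW}.

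\begin{theorem}\label{thmain}
(a). Suppose $\lambda>-\infty$. Every minimizing sequence has a subsequence converging in $L^2(\M)$ if and only if $\lambda<\lambda_\infty$. Every generalized extremal is a smooth positive solution of
\be\label{EL}
4\Delta v-Rv+v\ln v^2+\lambda v=0 .
\ee
If $R$ is bounded from below, every generalized extremal is an extremal, and each of the three terms in (\ref{L}) is integrable. In particular, a smooth extremal exists whenever $\inf R>-\infty$ and $-\infty<\lambda<\lambda_\infty$.

(b). For every generalized extremal $v$ there is $r_0$ such that
\be\label{decay}
\int_{\{d\ge r_0+r\}}v^2\,dg\le e^{-r^2/4},\qquad r\ge0 .
\ee
If $\M$ is complete and its Ricci curvature is bounded from below, then
\be\label{upper}
\ln v\le-\tfrac18d^2+C(1+d).
\ee
If in addition $R$ is bounded from above, then
\be\label{lower}
\ln v\ge-\tfrac18d^2-C(1+d)\ln(2+d).
\ee

(c). Every connected noncompact manifold of dimension $n\ge2$ carries a metric $g$ of bounded geometry such that, for every $\tau>0$, the functional $L(\cdot,g/\tau)$ has neither an extremal nor a generalized extremal.
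\end{theorem}

{\it Remark.} The hypotheses of \cite{Z} and \cite{RV} imply that $R$ is bounded from below and that $\lambda>-\infty$. So (a) and (b) contain their existence and decay theorems. The lower bound on $R$ in (a) cannot be omitted. Proposition \ref{prinf} gives a complete manifold with $-\infty<\lambda<\lambda_\infty$ on which all generalized extremals have infinite Dirichlet energy. They are also unbounded, so (\ref{upper}) needs some curvature assumption. By (\ref{lower}), the exponent $1/8$ is exact on every complete manifold with bounded Ricci curvature. Part (c) covers all possible dimensions, since the line has Gaussian extremals. Nonexistence can even occur under positive sectional curvature (Proposition \ref{prpos}).

The proofs of (a) and (b) remain valid if $R$ is replaced by any smooth function, provided it is bounded from below in (\ref{upper}) and (\ref{lower}).

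Parts (a) and (b) are proved in Section 2 and part (c) in Section 3. Section 4 treats the $W$ entropy and the two examples.

\section{Proof of Theorem \ref{thmain} (a) and (b), existence and decay}

In this section $\lambda$ is finite. We follow the outline of Lions' concentration compactness principle \cite{Li}, but we have no global bound for a minimizing sequence other than its $L^2$ norm. We therefore work with the deficit
\[
\mathcal D(u)=L(u)-\lambda\Vert u\Vert^2+\Vert u\Vert^2\ln\Vert u\Vert^2,\qquad u\in W^{1,2}_c(\M).
\]
For $u\ne0$ it equals $\Vert u\Vert^2\big(L(u/\Vert u\Vert)-\lambda\big)$, so $\mathcal D\ge0$. We write $F(t)=t^2\ln t^2$. For each compact set $K$, the Sobolev inequality near $K$ gives
\be\label{locsob}
\int F(w)\,dg\le\int|\nabla w|^2dg+C_K\qquad\text{if }\supp w\subset K,\ \Vert w\Vert\le1 .
\ee

The first lemma describes the local behavior of minimizing sequences.

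\begin{lemma}\label{lelocal}
Every minimizing sequence has a subsequence $u_k$ that converges to some $v\ge0$ almost everywhere, weakly in $W^{1,2}_{loc}$, and strongly in $L^p_{loc}$ for some $p>2$. If $v\equiv0$, then $\lambda=\lambda_\infty$. Otherwise $v$ is a smooth positive solution of (\ref{EL}).
\end{lemma}

\begin{proof}
Given a compact set $K$, take a smooth function $\theta$ equal to $0$ near $K$ and to $\pi/2$ outside a larger compact set. Put $\chi=\cos\theta$ and $\zeta=\sin\theta$. For $\Vert u\Vert=1$,
\[
L(\chi u)+L(\zeta u)=L(u)+4\int|\nabla\theta|^2u^2dg-\int\big(F(\chi)+F(\zeta)\big)u^2dg .
\]
Jensen's inequality for the probability measure $u^2dg$ gives $\int F(\chi)u^2dg\ge\Vert\chi u\Vert^2\ln\Vert\chi u\Vert^2$, and likewise for $\zeta$. Hence
\be\label{IMS}
\mathcal D(\chi u)+\mathcal D(\zeta u)\le\mathcal D(u)+4\int|\nabla\theta|^2u^2dg .
\ee
Since $\mathcal D(u_k)\to0$, the numbers $L(\chi u_k)$ are bounded from above. By (\ref{locsob}), $\chi u_k$ is bounded in $W^{1,2}$. Rellich's theorem and a diagonal argument give the subsequence.

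If $v\equiv0$, the right side of (\ref{IMS}) tends to $0$ for $u=u_k$, while $\Vert\zeta u_k\Vert\to1$. Thus $\lambda(\M-K)=\lambda$ for every $K$, that is, $\lambda_\infty=\lambda$.

Now fix $\psi\in C_0^\infty(\M)$ and put $N(t)=\int(2tv\psi+t^2\psi^2)\,dg$. For small $|t|$, the difference $\mathcal D(u_k+t\psi)-\mathcal D(u_k)$ converges to
\begin{align*}
\Phi(t)={}&\int\Big(8t\nabla v\cdot\nabla\psi+4t^2|\nabla\psi|^2+R(2tv\psi+t^2\psi^2)-F(v+t\psi)+F(v)\Big)dg\\
&-\lambda N(t)+(1+N(t))\ln(1+N(t)).
\end{align*}
We have $\Phi\ge0=\Phi(0)$, so $\Phi'(0)=0$. This is the weak form of (\ref{EL}). Since $|v\ln v^2|\le C_\e(1+v^{1+\e})$ for all $\e>0$, elliptic regularity gives $v\in C^2$. Locally $\Delta v\le Cv(1+|\ln v|)$. The strong maximum principle holds for this inequality (see \cite{V}, and \cite{Ro} for (\ref{EL}) on a manifold). So $v\equiv0$ or $v>0$, and in the second case $v$ is smooth.
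\end{proof}

When $v>0$ we put $d\nu=v^2dg$ and
\[
J(\phi)=\int\big(4|\nabla\phi|^2-F(\phi)\big)d\nu,\qquad\phi\in W^{1,2}_c(\M).
\]
Testing (\ref{EL}) with $\phi^2v$ gives the usual ground state identity
\be\label{gs}
\mathcal D(\phi v)=J(\phi)+s\ln s,\qquad s=\int\phi^2d\nu .
\ee
In particular $J(\phi)\ge-s\ln s$.

The next lemma shows that a nonzero limit carries all the mass. In place of cut-off functions, which may not be available, we truncate $u_k$ at the height $v$. The resulting splitting is in the spirit of Brezis and Lieb \cite{BL}.

\begin{lemma}\label{lemass}
If $v\not\equiv0$ in Lemma \ref{lelocal}, then $\Vert v\Vert=1$ and $u_k\to v$ in $L^2(\M)$. Moreover, there are $\eta_k\in W^{1,2}_c(\M)$ with
\be\label{eta}
0\le\eta_k\le1,\qquad\eta_k\to1\ \text{a.e.},\qquad\int|\nabla\eta_k|^2d\nu\to0 .
\ee
\end{lemma}

\begin{proof}
By Fatou's lemma $m=\nu(\M)\in(0,1]$. Put
\[
\phi_k=u_k/v,\qquad\eta_k=\min(\phi_k,1),\qquad\xi_k=(\phi_k-1)_+ .
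\]
Then $\phi_k\to1$ a.e., $\int\phi_k^2d\nu=1$, and $J(\phi_k)=\mathcal D(u_k)\to0$. Since $\nu$ is finite, uniform integrability gives $\int G(\phi_k)d\nu\to0$ for every continuous $G$ on $[0,\infty)$ with $G(1)=0$ and $|G(t)|\le C(1+t^{3/2})$.

Apply this to $G(t)=F(t)-F(\min(t,1))-F((t-1)_+)$. As $|\nabla\phi_k|^2=|\nabla\eta_k|^2+|\nabla\xi_k|^2$, we get
\be\label{split}
J(\eta_k)+J(\xi_k)\to0 .
\ee
In the same way $\int\xi_kd\nu\to0$ and $\int\eta_k^2d\nu\to m$. Since $\phi_k^2=\eta_k^2+\xi_k^2+2\xi_k$, it follows that $\int\xi_k^2d\nu\to1-m$. Now (\ref{gs}) and (\ref{split}) give
\[
0\ge-m\ln m-(1-m)\ln(1-m).
\]
Therefore $m=1$. Together with convergence almost everywhere, this gives convergence in $L^2$.

By (\ref{gs}), both terms of (\ref{split}) now have nonnegative lower limit, so $J(\eta_k)\to0$. Since $F(\eta_k)\le0$, we obtain (\ref{eta}).
\end{proof}

By these two lemmas, every generalized extremal $v$ is a smooth positive solution of (\ref{EL}), $\nu$ is a probability measure, and (\ref{eta}) holds. We write $\Ent(h)=\int h\ln h\,d\nu-\int h\,d\nu\,\ln\int h\,d\nu\ge0$, and $\Var$ for the variance under $\nu$.

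\begin{lemma}\label{leLSI}
Let $v$ be a generalized extremal.

(a). If $\chi$ is Lipschitz with compact support and $s=\int\chi^2d\nu>0$, then
\be\label{loc}
L(\chi v/\sqrt s)\le\lambda+\frac4s\int|\nabla\chi|^2d\nu .
\ee

(b). For bounded, locally Lipschitz $\phi$,
\be\label{LSI}
\Ent(\phi^2)\le4\int|\nabla\phi|^2d\nu,\qquad\Var(\phi)\le2\int|\nabla\phi|^2d\nu .
\ee

(c). Every $1$-Lipschitz function $\phi$ is $\nu$-integrable, $\Var(\phi)\le2$, and
\be\label{herbst}
\nu\Big\{\phi\ge\int\phi\,d\nu+r\Big\}\le e^{-r^2/4},\qquad r\ge0.
\ee
\end{lemma}

\begin{proof}
Identity (\ref{gs}) says that $\mathcal D(\chi v)=4\int|\nabla\chi|^2d\nu-\Ent(\chi^2)$. This proves (a), which is a form of \cite[Lemma 2.4]{Z}. For (b), apply the same identity to $\eta_k\phi$, use $\mathcal D\ge0$, and let $k\to\infty$ by (\ref{eta}). The second inequality follows from the first, applied to $1+\e\phi$ with $\e\to0$. Part (c) follows from (b) by truncation and Herbst's argument; see \cite[Section 5.1]{Le}.
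\end{proof}

We next show that the energy is finite. The inequality defining $\lambda$ has no room to absorb the entropy term, so this does not follow from the usual estimate. Instead we test the equation with a function of $\ln v$ and insert the result in a differential inequality of Herbst type. For linear Schr\"odinger operators this combination is used by Gross \cite{G2}, following Aida.

\begin{lemma}\label{leenergy}
If $R$ is bounded from below, every generalized extremal $v$ is an extremal, and $|\nabla v|^2$, $Rv^2$, $v^2\ln v^2$ are integrable.
\end{lemma}

\begin{proof}
Put $f=\ln v^2$ and choose $\Lambda\ge0$ with $\lambda-R\le\Lambda$. Equation (\ref{EL}) says that
\be\label{weakf}
\int\phi\,\big(|\nabla f|^2+R-f-\lambda\big)d\nu=-2\int\nabla\phi\cdot\nabla f\,d\nu,\qquad\phi\in W^{1,2}_c(\M).
\ee
For $0<s\le1/4$ let $\psi=e^{-sf_+}$ and $G(s)=\int\psi\,d\nu\in(0,1]$. Then $G$ is $C^1$ and $G'=-\int f_+\psi\,d\nu$. Taking $\phi=\eta_k^2\psi$ in (\ref{weakf}) gives, for small $\e>0$,
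\[
(1-2s-\e)\int\eta_k^2\psi|\nabla f|^2d\nu\le\int\psi\,(f_++\Lambda)\,d\nu+\frac4\e\int|\nabla\eta_k|^2d\nu .
\]
Let $k\to\infty$ and then $\e\to0$. We obtain
\[
(1-2s)\int\psi|\nabla f|^2d\nu\le\Lambda G-G'.
\]
On the other hand, (\ref{LSI}) for $\psi^{1/2}$ gives
\[
sG'-G\ln G\le s^2\int\psi|\nabla f|^2d\nu .
\]
Together these yield $s(1-s)G'\le(1-2s)G\ln G+\Lambda s^2G$, that is,
\[
\frac{d}{ds}\,\frac{\ln G(s)}{s(1-s)}\le\frac{\Lambda}{(1-s)^2}.
\]
Integrating from $s$ to $1/4$, we find $-\ln G(s)\le Cs$. Hence
\[
\int\frac{1-e^{-sf_+}}{s}\,d\nu=\frac{1-G(s)}s\le C .
\]
Letting $s\to0$ shows that $\int f_+d\nu\le C$.

Now take $\phi=\eta_k^2$ in (\ref{weakf}). We get
\[
\int\eta_k^2\Big(\tfrac12|\nabla f|^2+(R-\lambda+\Lambda)+f_-\Big)d\nu\le\int f_+d\nu+\Lambda+8\int|\nabla\eta_k|^2d\nu .
\]
The three terms on the left are nonnegative. By Fatou's lemma, $|\nabla f|^2$, $R$ and $f$ belong to $L^1(\nu)$. We may therefore let $k\to\infty$ in (\ref{weakf}) with $\phi=\eta_k^2$, and the right side tends to $0$. Since $|\nabla f|^2v^2=4|\nabla v|^2$, this gives $L(v)=\lambda$. Finally, $\eta_kv\to v$ in $W^{1,2}$ by (\ref{eta}).
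\end{proof}

The following lemma allows nonexistence to be proved at the level of generalized extremals.

\begin{lemma}\label{leclass}
If $\M$ is complete and $v$ is an extremal, then $|v|$ is a generalized extremal.
\end{lemma}

\begin{proof}
Let $\chi_k=\min(1,(k+1-d)_+)$. The difference between $L(\chi_k|v|)$ and the integral of $\chi_k^2$ times the integrand in (\ref{L}) is at most $C\int_{\{d\ge k\}}(v^2+|\nabla v|^2)dg$. Thus $L(\chi_k|v|)\to\lambda$, and $\chi_k|v|/\Vert\chi_kv\Vert$ is a minimizing sequence converging to $|v|$.
\end{proof}

{\bf Proof of Theorem \ref{thmain} (a).}
If $\lambda<\lambda_\infty$, the limit in Lemma \ref{lelocal} is nonzero, and Lemma \ref{lemass} gives convergence in $L^2$. If $\lambda=\lambda_\infty$, there is a minimizing sequence whose supports leave every compact set, and it has no convergent subsequence. The remaining statements were proved in Lemmas \ref{lelocal} and \ref{leenergy}. \qed

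\medskip

{\bf Proof of Theorem \ref{thmain} (b).}
Inequality (\ref{decay}) is (\ref{herbst}) for $\phi=d$.

Suppose $\M$ is complete with Ricci curvature bounded from below. Let $B=B(x,1)$, and denote the average over $B$ by $(\cdot)_B$. Volume comparison gives $|B|\ge ce^{-Cd(x)}$. With (\ref{decay}), this implies
\be\label{avg}
(v^2)_B\le Ce^{-d(x)^2/4+Cd(x)}.
\ee
In particular these averages are bounded independently of $x$. By (\ref{EL}) we have $4\Delta v\ge-qv$ with $q=C+(\ln v^2)_+$. For $N=n+1$,
\[
(q^N)_B\le C+C(v^2)_B\le C .
\]
Saloff-Coste's inequality \cite[Theorem 3.1]{SC} states that
\[
\big(|w|^{2N/(N-2)}\big)_B^{(N-2)/N}\le C\big(|\nabla w|^2+w^2\big)_B,\qquad w\in C_0^\infty(B),
\]
where $C$ depends only on $n$ and the lower Ricci bound. Since $N>N/2$, Moser iteration with the potential $q$ gives $v(x)^2\le C(v^2)_B$, uniformly in $x$. Now (\ref{avg}) proves (\ref{upper}).

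Suppose also that $R-\lambda\le\Lambda$ for some $\Lambda\ge0$. Then $4\Delta v\le\beta(v)$, where $\beta(t)=(\Lambda-\ln t^2)t$ is strictly increasing on $(0,1/e)$. On $\{d\ge1\}$ we have $\Delta d\le A$ in the barrier sense, for some $A>0$. Put
\[
h(\rho)=\rho^2/4+(A+1)\rho\ln\rho,\qquad w=e^{-h(d+b)/2}.
\]
A computation gives $h'^2-h=(A+1)\rho+(A+1)^2(1+\ln\rho)^2$, whereas $2h''+2Ah'=A\rho+O(\ln\rho)$. So for large $b$, in the barrier sense on $\{d\ge1\}$,
\[
4\Delta w\ge(h'^2-2h''-2Ah')\,w\ge(\Lambda+h)\,w=\beta(w).
\]
Increasing $b$, we may assume that $w<1/e$ everywhere and $w\le v$ on $\{d\le1\}$. If $v-w$ were negative somewhere, it would attain a negative minimum in $\{d>1\}$, because $w\to0$ at infinity. At that point $4\Delta(v-w)\le\beta(v)-\beta(w)<0$ in the barrier sense, which is impossible. Hence $v\ge w$, and (\ref{lower}) follows. \qed

\section{Proof of Theorem \ref{thmain} (c), nonexistence at all scales}

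As in Zhang's example, the manifold will contain pieces going to infinity whose constants approach the infimum without reaching it. His pieces are tuned to one scale. We use instead a dense sequence in a whole class of metrics on $\R^n$. Each member of the class can be improved within the class, at every scale and by an explicit amount. We then show that this amount exceeds the cost of localizing an extremal.

It is convenient to keep the metric fixed and put the scale in the functional:
\[
L_\tau(u,h)=\int\big[\tau(4|\nabla u|^2+R_hu^2)-u^2\ln u^2\big]dh .
\]
Let $\lambda_\tau(D,h)$ be its infimum over $u\in C_0^\infty(D)$ of unit norm. For such $u$,
\be\label{scale}
L_\tau(u,h)=L(\tau^{n/4}u,h/\tau)+\tfrac n2\ln\tau .
\ee
Lemma \ref{leLSI} therefore holds for generalized extremals of $L_\tau$, with $|\nabla\cdot|^2$ replaced by $\tau|\nabla\cdot|^2$. In its part (c) the bounds become $2\tau$ and $e^{-r^2/4\tau}$.

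We first record the effect of a conformal change.

\begin{lemma}\label{leconf}
Let $\hat h=e^{2\psi}h$, $w\in C_0^\infty$ and $u=e^{-(n-1)\psi/2}w$. Then $u^2d\hat h=e^\psi w^2dh$, and
\begin{align*}
L_\tau(u,\hat h)={}&\tau\int e^{-\psi}\big(4|\nabla w|^2+R_hw^2-(n-1)|\nabla\psi|^2w^2\big)dh\\
&-\int e^\psi w^2\big(\ln w^2-(n-1)\psi\big)dh ,
\end{align*}
where the gradients on the right are taken with respect to $h$.
\end{lemma}

\begin{proof}
By the conformal formula for the scalar curvature, $(4|\nabla u|^2_{\hat h}+R_{\hat h}u^2)d\hat h$ equals
\[
e^{-\psi}\Big[|2\nabla w-(n-1)w\nabla\psi|^2+\big(R_h-2(n-1)\Delta\psi-(n-1)(n-2)|\nabla\psi|^2\big)w^2\Big]dh .
\]
Integrate the term containing $\Delta\psi$ by parts. The terms in $w\nabla w\cdot\nabla\psi$ cancel. The coefficient of $|\nabla\psi|^2w^2$ becomes $(n-1)\big[(n-1)-2-(n-2)\big]=-(n-1)$. The other statements are immediate.
\end{proof}

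Let $\delta$ be the Euclidean metric. For a symmetric $2$-tensor $k$ on $\R^n$, let $|k|_j$ be the supremum of the operator norms of $\partial^\alpha k(x)$ over all $x$ and $|\alpha|=j$. Fix a smooth function $0\le\eta\le1$ equal to $1$ on $\{|x|\le1\}$ and supported in $\{|x|\le2\}$. We will use the conformal factors
\be\label{psi}
\psi=a\,\eta(x/r)\cos(\omega x_1+\theta),\qquad0<a\le1,\quad r,\omega\ge1,\quad\theta\in[0,2\pi].
\ee
By the chain and product rules there are constants $E_j\ge1$, depending only on $j$ and $n$, such that
\be\label{leib}
|(e^{2\psi}-1)h|_j\le7a|h|_j+E_j\,a\,\omega^j\max_{i<j}|h|_i .
\ee
For $j=0$ the last term is absent.

\begin{definition}\label{declass}
Let $A_0=1$, and let $A_1,A_2,\dots$ satisfy $A_j\ge j!\,E_jA_{j-1}$. For $0<\sigma\le1/2$, let $\C_\sigma$ be the set of smooth metrics $h$ on $\R^n$ such that $h-\delta$ has compact support and
\[
|h-\delta|_j\le(\tfrac12-\sigma)A_j\qquad\text{for all }j\ge0 .
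\]
Put $\C=\bigcup_{\sigma}\C_\sigma$ and $m(\tau)=\inf_{h\in\C}\lambda_\tau(\R^n,h)$.
\end{definition}

The metrics in $\C$ lie between $\delta/2$ and $3\delta/2$ and have uniformly bounded curvature. So $m(\tau)$ is finite, by the Euclidean Log Sobolev inequality. The next lemma is the main estimate of this section.

\begin{lemma}\label{legap}
There is $c_0>0$, depending only on $n$, such that for all $h\in\C_\sigma$ and $\tau>0$,
\[
\lambda_\tau(\R^n,h)\ge m(\tau)+c_0\,\sigma^2\tau e^{-1/\tau}.
\]
\end{lemma}

\begin{proof}
Let $w\in C_0^\infty(\R^n)$ satisfy $\int w^2dh=1$. In (\ref{psi}) take $r$ so large that $\supp w\subset\{|x|<r\}$, and set
\[
\omega^2=18n(1+1/\tau),\qquad a=\sigma e^{-\omega}/32 .
\]
Since $|h|_i\le2A_i$, inequality (\ref{leib}) gives
\[
|(e^{2\psi}-1)h|_j\le\big(14+2\omega^j/j!\big)aA_j\le\sigma A_j/2 .
\]
Hence $\hat h=e^{2\psi}h\in\C_{\sigma/2}$ for every $\theta$.

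Let $u$ be as in Lemma \ref{leconf} and $N=\int e^\psi w^2dh$. Then $L_\tau(u,\hat h)\ge m(\tau)N-N\ln N$. By Jensen's inequality, $N\ln N\le\int\psi e^\psi w^2dh$. Thus Lemma \ref{leconf} gives
\begin{multline*}
\tau\int e^{-\psi}(4|\nabla w|^2+R_hw^2)\,dh-\int e^\psi w^2\big(\ln w^2+m(\tau)\big)dh\\
\ge\int\big(\tau e^{-\psi}|\nabla\psi|^2-n\psi e^\psi\big)w^2dh .
\end{multline*}

We average this over $\theta$. On $\supp w$, the averages of $e^\psi$ and $e^{-\psi}$ are the same constant $I\in[1,e]$. The average of $\psi e^\psi$ equals that of $\psi(e^\psi-1)\le2\psi^2$, so it is at most $a^2$. Since $h\le3\delta/2$, the average of $e^{-\psi}|\nabla\psi|^2$ is at least $a^2\omega^2/(3e)\ge a^2\omega^2/9$. Consequently
\[
I\,\big(L_\tau(w,h)-m(\tau)\big)\ge a^2(\tau\omega^2/9-n)\ge3\tau a^2 .
\]
Finally, $2\omega\le18n+1+1/\tau$, so $a^2\ge c_0\sigma^2e^{-1/\tau}$.
\end{proof}

We also need a background metric with room for all the pieces. We use the following standard fact \cite{E}. Under bounded geometry, the metric coefficients in normal coordinates on balls of some fixed radius have each derivative bounded, uniformly in the center.

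\begin{lemma}\label{leback}
$\M$ carries a metric $g_0$ of bounded geometry that contains a locally finite family of disjoint Euclidean balls with radii tending to infinity.
\end{lemma}

\begin{proof}
By Greene's theorem \cite{Gre}, $\M$ has a metric of bounded geometry. After scaling, the uniform bounds in normal coordinates hold on balls of radius $10$. Choose points $p_j$, $j\ge1$, at mutual distances at least $20$. With a fixed cut-off function in normal coordinates, make the metric Euclidean on $B(p_j,3)$ without changing it outside $B(p_j,4)$.

Then replace $B(p_j,2)$ by a ball with metric $dr^2+\varphi_j(r)^2g_{S^{n-1}}$. Here $\varphi_j$ has slopes $\pm1$ and runs successively through the values $0,\ j+1,\ 1,\ 2$. Its two corners are rounded off on short intervals, in the same way for all $j$. The new ball contains a Euclidean ball of radius $j$.

The resulting metric is complete. Its curvature and each derivative of the curvature are bounded, and its unit balls have volume bounded from below. By \cite{CGT} its injectivity radius is positive.
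\end{proof}

{\bf Proof of Theorem \ref{thmain} (c).}
Let $Q\ge16$ be a large number depending only on $n$, to be fixed in Steps 4 and 5.

\medskip

{\it Step 1.} Construction of the metric.

Scale $g_0$ so that the uniform bounds in normal coordinates hold on $\{|y|\le2\}$. For $\Lambda\ge Q$, the metric $\Lambda^2g_0$ has coefficients $g_0(y/\Lambda)$ in normal coordinates about any point. Since $g_0(0)=\delta$, the tensor $k(y)=\eta(y/Q)\big(g_0(y/\Lambda)-\delta\big)$ satisfies
\[
|k|_j\le b_jQ/\Lambda,\qquad j\ge0,
\]
where $b_j\ge1$ depends only on $j$ and $g_0$. In Definition \ref{declass} choose $A_j\ge b_j$ for $j\ge1$, and take $\Lambda=4b_0Q$. Then every ball of radius $Q$ for $g_1=\Lambda^2g_0$ is isometric to an open subset of $(\R^n,h)$ for some $h\in\C_{1/4}$.

The set $\C$ is separable in the $C^2_{loc}$ topology. Choose $h_j\in\C$ so that every member of $\C$ is the $C^2_{loc}$ limit of a subsequence. Say $h_j\in\C_{\sigma_j}$ and $h_j=\delta$ outside $S_j=\{|y|\le s_j\}$. Select Euclidean balls $B_j=\{|y|<\rho_j\}$ in $(\M,g_1)$ from the family in Lemma \ref{leback}, with
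\[
\rho_j\ge j+s_j+11Q/\sigma_j .
\]
Define $g=h_j$ on $B_j$, and $g=g_1$ elsewhere. Then $g$ has bounded geometry, so $\lambda_\tau(\M,g)$ is finite. A test function for any $h\in\C$ can be placed in $B_j$, along a subsequence for which $h_j\to h$. Therefore
\be\label{lem}
\lambda_\tau(\M,g)\le m(\tau)\qquad\text{for all }\tau>0 .
\ee

\medskip

{\it Step 2.} A gap on every ball of a suitable radius.

Distances and balls now refer to $g$. Let $t(x)$ be the distance from $x$ to $\M-\bigcup_jB_j$, and put
\[
\ell(x)=\max\big(Q,\ t(x)/10\big).
\]
This function is $\frac1{10}$-Lipschitz. If $\ell(x)>Q$, then $B(x,\ell(x))$ lies in a single $B_j$.

We claim that $B(x,\ell(x))$ is isometric to an open subset of $(\R^n,h)$ for some $h\in\C_\sigma$ with $\sigma=Q/(4\ell(x))$. If the ball meets $S_j$, then
\[
11Q/\sigma_j\le\ell(x)+t(x)\le11\ell(x).
\]
Hence $\ell(x)\ge Q/\sigma_j>Q$, the ball lies in $B_j$, and we take $h=h_j$. If it meets no $S_j$, it is a ball for $g_1$. It is then Euclidean when $\ell(x)>Q$, and it is covered by Step 1 when $\ell(x)=Q$. This proves the claim.

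By Lemma \ref{legap} and (\ref{lem}), with $c_1=c_0/16$,
\[
\lambda_\tau\big(B(x,\ell(x)),g\big)\ge\lambda_\tau(\M,g)+c_1Q^2\tau e^{-1/\tau}\ell(x)^{-2}.
\]
Suppose, for contradiction, that $L_\tau(\cdot,g)$ has a generalized extremal $v$ for some $\tau>0$. Let $d\nu=v^2dg$. The last inequality and (\ref{loc}) give
\be\label{key}
c_1Q^2e^{-1/\tau}\ell(x)^{-2}\int\chi^2d\nu\le4\int|\nabla\chi|^2d\nu
\ee
for every Lipschitz $\chi$ with compact support in $B(x,\ell(x))$.

\medskip

{\it Step 3.} A partition of unity.

Take a maximal family of disjoint balls $B(x_i,\ell_i/100)$, where $\ell_i=\ell(x_i)$. The Lipschitz bound on $\ell$ shows that the balls $B(x_i,\ell_i/40)$ cover $\M$. Put
\[
\xi_i=\big(1-10\,d(\cdot,x_i)/\ell_i\big)_+,\qquad\chi_i=\xi_i\Big(\sum_j\xi_j^2\Big)^{-1/2}.
\]
At each point some $\xi_i$ is at least $3/4$, and $|\ell-\ell_i|\le\ell_i/100$ on $\supp\xi_i$.

By the claim in Step 2, a ball $B(x,r)$ with $r\le\ell(x)$ has volume comparable to $r^n$, with constants depending only on $n$. If $x\in\supp\xi_i$, then $B(x_i,\ell_i/100)\subset B(x,\ell(x))$. So the number of supports containing any given point is bounded in terms of $n$. Consequently
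\be\label{pu}
\sum_i\chi_i^2=1,\qquad\sum_i|\nabla\chi_i|^2\le C_1\ell^{-2},\qquad C_1=C_1(n).
\ee

\medskip

{\it Step 4.} The case $\tau\ge1$.

Apply (\ref{key}) to each $\chi_i$ and sum. By (\ref{pu}),
\[
\frac{c_1Q^2}3\int\ell^{-2}d\nu\le4C_1\int\ell^{-2}d\nu .
\]
The integral is finite and positive. This is a contradiction once $c_1Q^2>12C_1$.

\medskip

{\it Step 5.} The case $\tau<1$.

Here the gap is exponentially small, and we use the concentration of $\nu$. By (\ref{LSI}) and (\ref{pu}),
\[
\iint\sum_i\big(\chi_i(x)-\chi_i(y)\big)^2d\nu(y)\,d\nu(x)=2\sum_i\Var(\chi_i)\le4C_1Q^{-2}\le1,
\]
provided $Q^2\ge4C_1$. Choose a point $x=z$ for which the inner integral is at most $1$, and write $l=\ell(z)$. If $d(y,z)>l/4$, no $\chi_i$ is nonzero at both $y$ and $z$, so the sum equals $2$. Hence the closed ball of radius $l/4$ about $z$ has $\nu$-measure at least $1/2$.

Let $\phi$ be the distance to this ball. Then $\frac12(\int\phi\,d\nu)^2\le\Var(\phi)\le2\tau$, so $\int\phi\,d\nu\le2$. Since $l/4\ge4$, the scaled form of (\ref{herbst}) gives
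\[
\nu\big(\M-B(z,l/2)\big)\le\nu\{\phi\ge4\}\le e^{-1/\tau}.
\]
Take $\chi$ equal to $1$ on $B(z,l/2)$ and to $0$ outside $B(z,3l/4)$, with $|\nabla\chi|\le4/l$. Then (\ref{key}) gives
\[
\tfrac12c_1Q^2e^{-1/\tau}l^{-2}\le64\,e^{-1/\tau}l^{-2}.
\]
This is a contradiction once $c_1Q^2>128$.

All conditions on $Q$ depend only on $n$. So the same metric $g$ has no generalized extremal for any $\tau>0$. By Lemma \ref{leclass} and (\ref{scale}), the proof is complete. \qed

\section{The $W$ entropy and two examples}

For $\Vert v\Vert=1$, Perelman's entropy is
\[
W(g,v,\tau)=L_\tau(v,g)-\tfrac n2\ln(4\pi\tau)-n .
\]
Let $\mu(g,\tau)$ and $\mu_\infty(g,\tau)$ be its infimum and its infimum at infinity, defined in the same way as $\lambda$ and $\lambda_\infty$. By (\ref{scale}), Theorem \ref{thmain} gives the following.

\begin{theorem}\label{thW}
(a). Suppose $R$ is bounded from below and $-\infty<\mu(g,\tau)<\mu_\infty(g,\tau)$. Then $W(g,\cdot,\tau)$ has a smooth positive extremal $v$.

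(b). This extremal satisfies $\int_{\{d\ge r_0+r\}}v^2dg\le e^{-r^2/4\tau}$ for some $r_0$ and all $r\ge0$. If $\M$ is complete with bounded Ricci curvature, then $\ln v=-d^2/(8\tau)+O(d\ln d)$ as $d\to\infty$.

(c). Every connected noncompact manifold of dimension $n\ge2$ has a metric $g$ of bounded geometry such that $W(g,\cdot,\tau)$ has no extremal for any $\tau>0$.
\end{theorem}

Both of our examples are warped products $g=dr^2+\varphi(r)^2g_{S^{n-1}}$. Let $dS$ and $\nabla_S$ be the volume element and gradient of the unit sphere. The scalar curvature is
\[
R=(n-1)(n-2)\frac{1-\varphi'^2}{\varphi^2}-2(n-1)\frac{\varphi''}\varphi .
\]
For a test function $w$ put $u=\varphi^{(n-1)/2}w$, so that $w^2dg=u^2dr\,dS$. An integration by parts in $r$ gives
\be\label{warp}
L_\tau(w,g)=\int\Big[4\tau\big(u_r^2+\varphi^{-2}|\nabla_Su|^2\big)+Uu^2-u^2\ln u^2\Big]dr\,dS,
\ee
where
\[
U=(n-1)\Big[\tau\,\frac{n-2-\varphi'^2}{\varphi^2}+\ln\varphi\Big].
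\]

The first example shows that without a lower bound on $R$, generalized extremals are the most that one can obtain in Theorem \ref{thmain} (a).

\begin{proposition}\label{prinf}
There is a complete metric on $\R\times S^2$ with $-\infty<\lambda<\lambda_\infty=+\infty$ such that every generalized extremal $v$ is unbounded and satisfies $\int|\nabla v|^2dg=\infty$. In particular, $L$ has no extremal.
\end{proposition}

\begin{proof}
{\it Step 1.} The metric.

Here $n=3$ and $\tau=1$, so $U=2(1-\varphi'^2)\varphi^{-2}+2\ln\varphi$. Put
\[
b(r)=\e e^{-r^4},\qquad q(r,t)=1+t^2\ln t-r^2t^2/2 .
\]
Fix $\e>0$ so small that $3b\le1$, $|b'|\le1/10$, and $1/2\le q(r,t)\le1$ for $0<t\le3b(r)$. Let $\varphi$ solve $\varphi'=\pm\sqrt{q(r,\varphi)}$ on $\R$ between the graphs of $b$ and $2b$, reversing the sign each time it meets one of them. The corners form a discrete set. Away from them, $U=r^2$ and $\varphi'^2\ge1/2$.

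Round off each corner by a regularized maximum or minimum of the two branches. As the rounding interval shrinks, the change in $\varphi$ tends to $0$, and $\varphi'^2\le q(r,\varphi)+o(1)$ on that interval. So we can arrange that $b/2\le\varphi\le3b$ and $U\ge r^2-1$ everywhere. Since $U\le2\varphi^{-2}$, we can also arrange that the union $Z$ of these intervals satisfies $|Z|\le1/2$ and $\int_ZU\,dr\le1$.

On the standard cylinder, $\int u^2\ln u^2\le2\int(u_r^2+|\nabla_Su|^2)+C$ for all $u$ of unit norm. Thus (\ref{warp}) gives
\[
L(w)\ge\int\big(2u_r^2+r^2u^2\big)dr\,dS-C .
\]
Hence $\lambda>-\infty$ and $\lambda_\infty=+\infty$. By lower semicontinuity, if $v$ is a generalized extremal and $u=\varphi v$, then $u_r\in L^2(dr\,dS)$.

\medskip

{\it Step 2.} A lower bound for $u$.

Equation (\ref{EL}) becomes
\[
4u_{rr}+4\varphi^{-2}\Delta_Su=(U-\ln u^2-\lambda)u .
\]
Let $y(r)$ be the average of $-\ln u^2$ over $S^2$. Divide the equation by $u$ and average. The average of $\Delta_Su/u$ is nonnegative, so Jensen's inequality gives
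\[
y'^2-2y''\le U+y-\lambda .
\]
For an integer $k$, multiply by $\zeta^2$, where $\zeta=(1-|r-k|/2)_+$, and integrate. We obtain
\[
\tfrac12\int\zeta^2y'^2dr\le C(1+k^2)+\int\zeta^2y\,dr .
\]
Since $\zeta$ is monotone on each side of $k$, we have $\int\zeta^2y\,dr\le Cy(k)_++C\int\zeta^2|y'|\,dr$. Put $z_k=(1+k^2+y(k)_+)^{1/2}$. It follows that $\int\zeta^2y'^2dr\le Cz_k^2$, and so $y\le y(k)+Cz_k$ on $[k-1,k+1]$. This implies $z_{k\pm1}\le z_k+C$, and therefore $y(r)\le C(1+r^2)$. By Jensen's inequality, the average of $u^2$ over $S^2$ is at least $e^{-C(1+r^2)}$.

\medskip

{\it Step 3.} Conclusion.

Since $\varphi\le e^{-r^4}$, the spherical averages of $v^2=u^2/\varphi^2$ tend to infinity as $|r|\to\infty$. Since $\varphi'^2\ge1/2$ outside $Z$, we also have $u\varphi'/\varphi\notin L^2(dr\,dS)$. But $u_r\in L^2(dr\,dS)$, so
\[
\int|\nabla v|^2dg\ge\int(u_r-u\varphi'/\varphi)^2dr\,dS=\infty .
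\]
By Lemma \ref{leclass}, there is no extremal.
\end{proof}

The second example shows that positive curvature does not replace the condition at infinity.

\begin{proposition}\label{prpos}
For $n\ge3$, the metric $g=dr^2+\tanh^2r\;g_{S^{n-1}}$ on $\R^n$ has bounded geometry and positive sectional curvature. For all sufficiently large $\tau$, the entropy $W(g,\cdot,\tau)$ has no extremal.
\end{proposition}

\begin{proof}
Here $\varphi=\tanh r$ and $\varphi'=1-\varphi^2$. The radial and tangential curvatures are $2(1-\varphi^2)$ and $2-\varphi^2$. The end converges smoothly to the unit cylinder $\R\times S^{n-1}$. So $g$ has bounded geometry, and $\lambda_\tau(\R^n,g)\le\lambda_\tau^{cyl}$, the constant of the cylinder. Moreover,
\[
\frac{n-2-\varphi'^2}{\varphi^2}-(n-2)=\frac{(1-\varphi^2)(n-3+\varphi^2)}{\varphi^2}\ge1-\varphi^2 .
\]
Comparing (\ref{warp}) with the same formula for the cylinder, we get
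\[
L_\tau(w,g)\ge\lambda_\tau^{cyl}+(n-1)\int\big(\tau(1-\varphi^2)+\ln\varphi\big)w^2dg
\]
for $w\in C_0^\infty(\R^n-\{0\})$ of unit norm. By density this holds for all $w\in W^{1,2}_c(\R^n)$ of unit norm.

Suppose $\tau\ge1$ and $v$ is a generalized extremal. The function $\ln\varphi$ is bounded away from the origin and lies in every $L^p_{loc}$, $p<\infty$. By Lemmas \ref{lelocal} and \ref{lemass} we can pass to the limit along a minimizing sequence, which gives
\be\label{pos}
\tau\int(1-\varphi^2)\,d\nu\le\int|\ln\varphi|\,d\nu .
\ee

The constants below are independent of $\tau$. Let $\chi$ be a fixed cut-off function equal to $1$ on $B(0,1)$ and supported in $B(0,2)$, and let $s=\int\chi^2d\nu$. By (\ref{locsob}), (\ref{loc}) and the bound $\lambda_\tau(\R^n,g)\le C\tau$,
\[
\frac{3\tau}s\int|\nabla(\chi v)|^2dg-C\le L_\tau(\chi v/\sqrt s,g)\le C\tau+\frac{4\tau}s\int|\nabla\chi|^2d\nu .
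\]
Thus $\int|\nabla(\chi v)|^2dg\le C\nu(B(0,2))$. The H\"older and Sobolev inequalities now give
\[
\int_{B(0,1)}|\ln\varphi|\,d\nu\le C\nu(B(0,2))\le C\int(1-\varphi^2)\,d\nu .
\]
Outside $B(0,1)$ we have $|\ln\varphi|\le C(1-\varphi^2)$. So (\ref{pos}) forces $\tau\le C$, and Lemma \ref{leclass} completes the proof.
\end{proof}

\end{document}
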